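# Zigzags in leaper graphs: short proofs of the rigidity and wazir-journey theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beluhov determined the rectangular boards on which the graph of a $(p,q)$-leaper is directionally rigid, and those on which the leaper can travel between two side-adjacent cells. We give short, self-contained proofs of both theorems. The main observation is that, when the sides of the board are measured from $p+q$, the intersection pattern of the leaper's zigzag paths depends on $q$ only modulo $2p$.

## 1. Introduction

Let $p<q$ be coprime positive integers with $p+q$ odd. Let $G$ be the graph whose vertices are the cells of a board with $m$ rows and $n$ columns, and whose edges are the moves of the $(p,q)$-leaper. These are the *slight* moves $(\pm q,\pm p)$ and the *steep* moves $(\pm p,\pm q)$.

The displacement of a move is $M\binom pq$ for a unique signed permutation matrix $M$, called its *direction*. The graph $G$ is *directionally flexible* if, for some integers $0<p'<q'$ with $p'/q'\ne p/q$, an injection of its cells into $\mathbb Z^2$ takes every move to a move of the $(p',q')$-leaper with the same direction. Otherwise $G$ is *directionally rigid*.

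A *(wazir) journey* is a walk whose ends are adjacent by side. It is *vertical* if its ends lie in one column.

If $p\ge2$, there is a unique way to write
$$q=cp+r,\qquad c\text{ even},\qquad 0<|r|<p .$$
Then $(|r|,p)$ is again a coprime pair with odd sum. Iterating gives the *tails* $(p_\kappa,q_\kappa)=(p,q),\ \dots,\ (p_1,q_1)=(1,c_1)$, where
$$p_i=q_{i-1},\qquad q_i=c_ip_i+\varepsilon_{i-1}p_{i-1}\qquad(2\le i\le\kappa).$$
The positive even numbers $c_i$ and the signs $\varepsilon_i$ form the even continued fraction of $q/p$.

By transposing we may assume $m\le n$. Write
$$m=p+q+w,\qquad n=p+q+z,\qquad w\le z .$$
Pairs are compared coordinatewise. In this notation, the two main results of Beluhov [2] read as follows.

**Theorem 1.** *$G$ is directionally rigid if and only if one of the following holds:*

- $(R_0)$: $(w,z)\ge(0,1)$;
- $(R_i)$ *for some* $1\le i\le\kappa$: $(w,z)\ge\bigl(1-p_i,\ q_i-(q_i\bmod 2)\bigr)$.

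**Theorem 2.** *$G$ contains a journey if and only if one of the following holds:*

- $(W_0)$: $(w,z)\ge(0,0)$;
- $(W_1)$: $\kappa\ge2$ *and* $(w,z)\ge(1-c_1,\ q_2-1)$;
- $(W_2)$: $\kappa\ge3$, $\varepsilon_1=1$ *and* $(w,z)\ge(-c_1,\ q_3-c_1-1)$.

### Previous work

Rhodes and Wilson [4] and Knuth [3] determined when $G$ is connected. Beluhov [1] described the cycles on the square board of side $p+q$ by even continued fractions.

The only proofs of Theorems 1 and 2 that I know are those of [2]. They use more than thirty lemmas, and the proof of Theorem 2 also uses the connectivity theorem. Three lifting and three lowering transformations carry leaper graphs through a ternary tree of leapers. Their effects on angles, components, closed walks and journeys are checked by case analysis. Exceptional components, called weaves, need a separate structure theory.

### What is new

The statements are Beluhov's, and the contribution here is a simpler proof.

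1. The leapers $(p,q)$ and $(|r|,p)$ have *the same* zigzag graph (Section 3). This is read off from one pair of congruences. It replaces the six transformations and their case analyses, together with the theory of angular components and lineages.
2. The exceptional walks are governed by two numerical conditions (Section 4), which serve both theorems in both directions. We need neither the structure of weaves nor their behaviour under lifting.

Several ingredients come from earlier work and are reproved here. Lemma 1, the reflection trick in Lemma 2 and the count (2) come from [2]. Thin walks are modelled on its weaves, and zigzags appear in its Appendix C for another purpose. The four-column cycle in Lemma 2 occurs already in [3]. Negative parameters are considered in a remark in [1]. No outside result is used.

## 2. Reductions and the base case

For a walk $\alpha$, let $\Phi(\alpha)$ be the sum of the directions of its moves. A closed walk is *balanced* if $\Phi(\alpha)=0$. This means that in each coordinate the steps $\pm p$ cancel and the steps $\pm q$ cancel. Since the walk is closed, either cancellation in a coordinate implies the other.

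**Lemma 1.** *$G$ is directionally rigid if and only if it contains an unbalanced closed walk.*

*Proof.* If $G$ is flexible and $\alpha$ is closed, then $\Phi(\alpha)$ annihilates the independent vectors $\binom pq$ and $\binom{p'}{q'}$. So $\Phi(\alpha)=0$.

Conversely, suppose all closed walks are balanced. Choose a root in each component, and let $\Phi(a)$ be the common value of $\Phi$ on the walks from the root to the cell $a$. For large $N$, the map $a\mapsto Na+\Phi(a)\binom01$ is injective. It takes every move to a move of the $(Np,Nq+1)$-leaper with the same direction. ∎

**Large boards.** Unbalanced closed walks and journeys persist when the board grows, and the theorems assert that both exist at $(w,z)=(0,1)$. So it suffices to treat $w\le0$.

**Narrow boards.** If $w\le-p$, none of the conditions of either theorem holds. Also $m\le q$, so all moves are slight, and every closed walk is balanced. A journey has odd length because $p+q$ is odd, and an odd number of slight moves changes both coordinates. So there is no journey.

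From now on we assume
$$-p<w\le0 .$$

**Horizontal journeys.** Modulo $p+q$, every move changes the row by $\pm p$. So the rows of a horizontal journey trace an odd closed walk in the cycle $0,p,2p,\dots$ on $\mathbb Z/(p+q)$. Such a walk visits every vertex of the cycle, which forces $w\ge0$ and hence $(W_0)$. It therefore suffices to prove Theorem 2 for vertical journeys.

We prove both theorems by induction on $\kappa$, keeping $(w,z)$ fixed.

**The base case.** Here $p=1$, $q$ is even and $w=0$.

Let $z=0$, so the board is $[0,q]^2$. The slight moves form two paths, from $(0,0)$ to $(0,q)$ and from $(q,0)$ to $(q,q)$. The steep moves form the two transposed paths. Thus the edges of $G$ form a single cycle through all border cells. This cycle contains a journey from $(0,0)$ to $(0,1)$. It is balanced, because the steps $\pm q$ cancel along each of the four paths.

If $z\ge1$, the board also contains the closed walk
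$$(0,0)\to(1,q)\leadsto(1,0)\to(0,q)\leadsto(0,0),$$
where $\leadsto$ denotes a path of slight moves. It has two vertical steps $+q$ and no vertical step $-q$, so it is unbalanced. This proves both theorems for $\kappa=1$.

From now on $p\ge2$ and $q=cp+r$ as above. Note that $r$ may be negative.

## 3. The zigzag graph

Put $I=[0,p+z)$ and $J=[0,p+w)$, both nonempty intervals of integers. For $b\in\{q,r\}$, take the board
$$\min(0,b)\le x<p+z+\max(0,b),\qquad \min(0,b)\le y<p+w+\max(0,b).$$
Let $G_b$ be the graph on this board with moves $(\pm b,\pm p)$ and $(\pm p,\pm b)$. Then $G_q=G$, and $G_r$ is the graph of the $(|r|,p)$-leaper with the same $(w,z)$. So the induction hypothesis applies to $G_r$.

The pairs of columns of $G_b$ at distance $|b|$ are $\{u,u+b\}$ with $u\in I$. The pairs of rows at that distance are $\{v,v+b\}$ with $v\in J$. For $\xi,\eta\in\mathbb Z/2p$, define the *vertical* and *horizontal zigzags* to be the following sets of cells of $G_b$:
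$$V(u,\eta)=\{(u+\sigma b,\ y):\ \sigma\in\{0,1\},\ y\equiv\eta+\sigma p \pmod{2p}\},$$
$$H(v,\xi)=\{(x,\ v+\tau b):\ \tau\in\{0,1\},\ x\equiv\xi+\tau p \pmod{2p}\}.$$
A vertical zigzag is a path that climbs by $p$ at each move while alternating between two columns. A horizontal zigzag is the transposed notion. A zigzag may be empty or a single cell, and we distinguish zigzags by their labels. Every move of $G_b$ is an edge of exactly one zigzag.

Call $(u,v,\sigma,\tau)\in I\times J\times\{0,1\}^2$ a *crossing*, located at the cell $(u+\sigma b,\ v+\tau b)$. This cell lies on $V(u,\eta)$ and on $H(v,\xi)$ exactly when
$$\eta\equiv v+\tau b+\sigma p,\qquad \xi\equiv u+\sigma b+\tau p\pmod{2p}.\tag{1}$$
Every common cell of a vertical and a horizontal zigzag arises in this way.

The *zigzag graph* $Z$ is the bipartite multigraph whose vertices are the labels of the zigzags. It has one edge for each crossing, joining the two labels given by (1). Since $q\equiv r\pmod{2p}$, **the graph $Z$ is the same for $b=q$ and $b=r$.**

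A walk $S_0,\dots,S_k$ in $Z$ can be *drawn* in $G_b$ from any cell $a\in S_0$ to any cell $a'\in S_k$. Follow $S_0$ from $a$ to the first crossing, then $S_1$ to the second crossing, and so on, and finally follow $S_k$ to $a'$. Zigzags are paths, so the value of $\Phi$ on a walk inside one zigzag depends only on its ends. Hence concatenating walks in $Z$ adds the values of $\Phi$ on their drawings.

Consider a closed walk of positive length in $Z$, drawn with $a=a'$. A vertical zigzag entered at a crossing with parameter $\sigma$ and left at one with parameter $\sigma'$ contributes a net number $\sigma'-\sigma$ of horizontal steps $+b$. Likewise, a horizontal zigzag contributes $\tau'-\tau$ vertical steps $+b$. There are no other steps $\pm b$. So **the drawing in $G_q$ is balanced if and only if the drawing in $G_r$ is.**

It remains to see which walks can be represented in $Z$. Call a walk in $G_q$ *thin* if it makes an even number of slight moves between each steep move and the next steep move.

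**Lemma 2.** *Let $\alpha$ be a walk from $a$ to $a'$ that is either a walk of positive length in $G_r$ or a non-thin walk in $G_q$. For any zigzags $S\ni a$ and $S'\ni a'$, there is a walk in $Z$ from $S$ to $S'$ whose drawing from $a$ to $a'$ has the same value of $\Phi$ as $\alpha$.*

*Proof.* Every move of $\alpha$ lies on a zigzag. So it suffices to *switch*, at any cell $(x,y)$ of $\alpha$, between any two zigzags through that cell. That is, we must join them by a walk in $Z$ whose drawing from $(x,y)$ to itself is balanced.

If $(x,y)$ lies on zigzags of both kinds, one or two crossings located at $(x,y)$ do this. In $G_r$ this is always the case. Indeed, the cell has a move and $|r|<p$, so there are a column and a row at distance $|r|$ from it.

In $G_q$, distinct horizontal zigzags are disjoint, because $J$ and $J+q$ are disjoint. So it remains to switch between two vertical zigzags through $(x,y)$, namely $S^+$ in columns $x,x+q$ and $S^-$ in columns $x-q,x$.

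Go from $(x,y)$ back along $\alpha$ to its start, and then traverse all of $\alpha$. Keep the vertical steps of this walk, but choose the signs of the horizontal steps so that the column moves in the four-cycle
$$x\ \overset{q}{\longleftrightarrow}\ x+q\ \overset{p}{\longleftrightarrow}\ x+q-p\ \overset{q}{\longleftrightarrow}\ x-p\ \overset{p}{\longleftrightarrow}\ x .$$
This is possible because each of these columns meets one edge of each length. All four lie in $[x-q,x+q]$, so the new walk $\beta$ and its mirror image in column $x$ both stay on the board.

Since $\alpha$ is not thin, two successive steep moves of $\beta$ are separated by an odd number of slight moves. They use different $p$-edges of the four-cycle, so one of them has an end $a^*$ in column $x$. Stop $\beta$ at $a^*$, and let $H^*$ be the unique horizontal zigzag through $a^*$.

Each column of the four-cycle meets only one $q$-edge. So in following $\beta$ from $S^+$, we never pass directly from one vertical zigzag to another. Thus $\beta$ gives a walk in $Z$ from $S^+$ to $H^*$, whose drawing is $\beta$ up to backtracking. In the same way, the mirror image $\bar\beta$ gives a walk in $Z$ from $S^-$ to $H^*$.

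Finally, $\beta$ followed by the reverse of $\bar\beta$ is balanced. Its vertical steps cancel in pairs. The horizontal steps of each half form a closed walk in a four-cycle as above, so the steps $\pm q$ among them cancel. ∎

**Proposition 3.** *If $G_r$ contains an unbalanced closed walk, so does $G_q$. If $G_q$ contains a non-thin unbalanced closed walk, then $G_r$ contains an unbalanced closed walk. Both statements also hold for vertical journeys in place of unbalanced closed walks.*

*Proof.* For closed walks, apply Lemma 2 with $S=S'$. This gives a closed walk in $Z$ with an unbalanced drawing. It has positive length, and its drawing on the other board is also unbalanced.

Now take a journey from $(x,y)$ to $(x,y+1)$ in $G_b$, non-thin if $b=q$. We claim that its ends lie on a pair of zigzags of one of the forms
$$V(u,\eta),\ V(u,\eta+1)\qquad\text{or}\qquad H(v,\xi),\ H(v+1,\xi).$$
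If $x\in I\cup(I+b)$, there is a pair of the first form. Otherwise no vertical zigzag meets column $x$. As in the proof of Lemma 2, this forces $b=q$, and both ends lie on horizontal zigzags. So $y,y+1\in J\cup(J+q)$. Since $J\subseteq[0,q-2]$, both rows lie in $J$ or both lie in $J+q$. This gives a pair of the second form.

By Lemma 2, the two labels are joined in $Z$. So on the other board the two zigzags are nonempty and lie in one component. It remains to find vertically adjacent cells on them.

Zigzags of the second form are translates of each other by $(0,1)$. Zigzags of the first form contain such cells whenever the board has more than $p$ rows, since then some row congruent to $\eta$ modulo $p$ has another row above it.

The board of $G_q$ has more than $q$ rows. For $G_r$, note that a non-thin walk in $G_q$ supplies two rows $v+\tau q$ and $v'+\tau'q$, with $v,v'\in J$, that differ by an odd multiple of $p$. The rows $v+\tau r$ and $v'+\tau'r$ of $G_r$ then also differ by an odd multiple of $p$. So $G_r$ has more than $p$ rows. ∎

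## 4. Thin walks

Define two graphs.

- $X$ has vertex set $\mathbb Z/2q$ and edges $\{u,u+p\}$ for $0\le u<q+z$. These are the pairs of columns of $G$ at distance $p$, reduced modulo $2q$.
- $Y$ has the rows of $G_r$ as vertices and edges $\{v,v+r\}$ for $v\in J$. There are $p+|r|+w<2p$ rows, so they are distinct modulo $2p$. Thus the edges of $Y$ are the pairs of rows of $G$ at distance $q$, reduced modulo $2p$.

A steep move of $G$ projects to a step in $X$ and a step in $Y$. Every pair of such steps is the projection of a steep move. For integers $j,d$, consider the conditions

- **(X)** the graph $X$ contains a walk consisting of $|j|$ steps $+p$;
- **(Y)** $|dr|<p+|r|+w$, that is, $Y$ contains a path with $|d|$ edges.

Let $\Lambda=\{(iq,kp):i\equiv k\pmod 2\}$ be the lattice generated by the slight moves.

**Lemma 4.**

(a) *If the steep moves of a thin walk sum to $(jp,dq)$, then $j\equiv d\pmod2$, and* (X) *and* (Y) *hold.*

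(b) *Suppose that $n\ge2q$, $j\ne0$, $j\equiv d\pmod 2$, and* (X) *and* (Y) *hold. If $(jp,dq)\in\Lambda$, then $G$ contains an unbalanced closed walk. If $(jp,dq)\in(0,1)+\Lambda$, then $G$ contains a vertical journey.*

*Proof.* (a) Both $j$ and $d$ have the parity of the number of steep moves. An even number of slight moves preserves $x$ modulo $2q$ and $y$ modulo $2p$. So the projections of the steep moves fit together into a walk in $X$ and a walk in $Y$. Their net numbers of steps $+p$ and $+r$ are $j$ and $d$. Deleting backtracks gives (X) and (Y).

(b) First, an end $a$ of a steep move is joined by slight moves to every cell of the board in $a+\Lambda$. Indeed, the cells in $a+(q\mathbb Z\times p\mathbb Z)$ form a grid. It has at least two columns, since $n\ge 2q$. It has at least two rows, since there is a row at distance $q>p$ from $a$. Slight moves are the diagonal steps of this grid, and they connect all its cells of one chessboard colour.

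Take walks in $X$ and $Y$ of lengths $|j|$ and $|d|$, with net step numbers $j$ and $d$. If $d=0$, place the second walk at an end of an edge of $Y$. Pad the shorter walk with back-and-forth steps until the lengths agree. Lift each pair of simultaneous steps to a steep move. The end of one lifted move is congruent modulo $\Lambda$ to the start of the next, so we can join them by slight moves.

This gives a walk from some cell $a$ to a cell $a'\in a+(jp,dq)+\Lambda$. It begins and ends with steep moves, and its steep moves sum to $(jp,dq)$.

If $(jp,dq)\in\Lambda$, close the walk by slight moves. It is unbalanced because $j\neq0$.

If $(jp,dq)\in(0,1)+\Lambda$, choose a cell $a^*\in a+\Lambda$ below the top row. This is possible because $m>p$ and $n\ge2q$. Slight moves join $a^*$ to $a$, and $a'$ to $a^*+(0,1)$. ∎

We record when (X) holds for a closed walk. Let $g=\gcd(p,2q)$. If $j\ne0$ and $2q\mid jp$, the numbers $u,u+p,\dots,u+(|j|-1)p$ run, modulo $2q$, through a whole residue class modulo $g$. The interval $[0,q+z)$ contains representatives of all members of such a class exactly when $q+z\ge2q-g+1$. Hence
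$$\text{if } j\ne0\text{ and }2q\mid jp,\text{ then}\quad \text{(X)}\iff z\ge q+1-g=q-(q\bmod2).\tag{2}$$

## 5. Proof of Theorem 1

By Lemma 1 and induction, $G_r$ has an unbalanced closed walk if and only if $(R_i)$ holds for some $i<\kappa$.

*Sufficiency.* If $(R_i)$ holds with $i<\kappa$, apply Proposition 3. If $(R_\kappa)$ holds, then $n\ge2q$. By (2), Lemma 4(b) applies with $j=2q$ and $d=0$.

*Necessity.* Take an unbalanced closed walk in $G$ and traverse it twice, so that it has an even number of slight moves. If the resulting walk is not thin, Proposition 3 gives $(R_i)$ for some $i<\kappa$.

Otherwise let its steep moves sum to $(jp,dq)$, and apply Lemma 4(a). Since the walk is closed, $2q\mid jp$ and $dr\equiv dq\equiv0\pmod{2p}$. By (Y) we have $|dr|<2p$, so $d=0$. The walk is unbalanced, so $j\ne0$. Now (2) and the standing assumption $w\ge1-p$ give $(R_\kappa)$. ∎

## 6. Proof of Theorem 2

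We need one more evaluation of (X).

**Lemma 5.** *Let $\kappa=3$ and $j=q$. If $\varepsilon_1=1$, then* (X) *is equivalent to $z\ge q-c_1-1$. If $\varepsilon_1=-1$, it is equivalent to $z\ge q-c_1$.*

*Proof.* Here $p=c_1c_2+\varepsilon_1$ and $q=c_3p+\varepsilon_2c_1$. Put $t=c_2c_3+\varepsilon_2$. Then
$$tp=c_2q+\varepsilon_1\varepsilon_2\equiv\pm1\pmod{2q},\qquad q=c_1t+\varepsilon_1c_3,\qquad 0<c_3<t<q .$$
So $X$ is a subgraph of the cycle $0,p,2p,\dots$ of length $2q$. If $z\ge q$, it is the whole cycle and the claim is clear.

Otherwise the missing edges are $\{u,u+p\}$ for $q-z$ consecutive values of $u$. Their positions along the cycle form an arithmetic progression with difference $\pm t$. Condition (X) says that this progression lies within $q$ consecutive positions. A step of size $t<q$ cannot jump over the other $q$ positions, so (X) is equivalent to
$$(q-z-1)\,t<q=c_1t+\varepsilon_1c_3 .$$
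Since $0<c_3<t$, this is the claim. ∎

The conditions of Theorem 2 for $G$ are those for $G_r$, together with $(W_1)$ if $\kappa=2$ and $(W_2)$ if $\kappa=3$.

*Sufficiency.* The conditions inherited from $G_r$ suffice by induction and Proposition 3. Each new condition implies $n\ge2q$, and we apply Lemma 4(b).

- Suppose $\kappa=2$ and $(W_1)$ holds. Then $p=c_1$ is even, $q$ is odd and $r=\pm1$. Take the odd numbers $j=q$ and $d=r$. Then $jp\equiv0\pmod{2q}$ and $dq\equiv1\pmod{2p}$. Condition (X) holds by (2), and (Y) holds because $w>-p$.
- Suppose $\kappa=3$ and $(W_2)$ holds. Then $p=c_1c_2+1$, $q$ is even and $|r|=c_1$. Take the even numbers $j=q$ and $d=\pm c_2$, with the sign for which $dr=1-p$. Then $jp\equiv q\pmod{2q}$ and $dq\equiv1+p\pmod{2p}$. Condition (X) holds by Lemma 5, and (Y) holds because $w\ge-c_1$.

In both cases $(jp,dq)\in(0,1)+\Lambda$, so $G$ contains a vertical journey.

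*Necessity.* Take a journey from $(x,y)$ to $(x,y+1)$ in $G$. If it is not thin, we are done by Proposition 3 and induction.

Otherwise let its steep moves sum to $(jp,dq)$, and let $e\in\{0,1\}$ be the parity of its number of slight moves. Since its length is odd,
$$j\equiv d\equiv1+e\pmod2,\qquad jp\equiv eq\pmod{2q},\qquad dr\equiv1+ep\pmod{2p}.$$
By Lemma 4(a), conditions (X) and (Y) hold. In particular $|dr|\le2p-2$.

If $e=0$, then $dr=1$. So $|r|=1$, which means $\kappa=2$, $p=c_1$ and $q=q_2$. Since $j$ is odd, (2) gives $z\ge q-1$. Together with $w\ge1-p$, this is $(W_1)$.

If $e=1$, then $dr=1\pm p$. So $p=|d|\,|r|\pm1$ with $d$ even. Thus $p$ is odd, $r$ is even, and this equation is the next step of the continued fraction algorithm, with remainder $\pm1$. Hence
$$\kappa=3,\qquad |r|=c_1,\qquad |dr|=p-\varepsilon_1 .$$
Condition (Y) now reads $w\ge1-\varepsilon_1-c_1$. Also $jp\equiv q\pmod{2q}$ makes $j$ a nonzero multiple of $q$. So (X) holds with $q$ in place of $j$, and Lemma 5 applies.

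- If $\varepsilon_1=1$, we obtain $(w,z)\ge(-c_1,\ q-c_1-1)$, which is $(W_2)$.
- If $\varepsilon_1=-1$, we obtain $w\ge2-c_1$ and
$$z\ge q-c_1\ge2p-2c_1\ge p-1=q_2-1,$$
using $q\ge2p-c_1$ and $p=c_1c_2-1\ge2c_1-1$. So $(W_1)$ holds. ∎

## 7. The half-free case

The argument also proves the variant of Theorem 1 stated at the end of Section 12 of [2]. Let $p<q$ be coprime and both odd, and define the tails by the same algorithm. It now ends at $(1,q_1)$ with $q_1$ odd.

The proof of Theorem 1 used the parity of $p+q$ only in (2) and in the base case. In (2) we now have $g=1$. In the base case, a slight path and a steep path both join $(0,0)$ to $(q,q)$ on the board $[0,q]^2$, and together they form an unbalanced closed walk. Hence $G$ is directionally rigid if and only if $(w,z)\ge(0,0)$ or $(w,z)\ge(1-p_i,\ q_i)$ for some $1\le i\le\kappa$.

## References

[1] N. Beluhov, *The Second Leaper Theorem*, arXiv:1706.08845 (2017).

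[2] N. Beluhov, *Induction on Descent in Leaper Graphs*, arXiv:2109.09326 (2021).

[3] D. E. Knuth, *Leaper graphs*, The Mathematical Gazette 78 (1994), 274–297; arXiv:math/9411240.

[4] F. Rhodes and S. Wilson, *Connectivity of knight's graphs*, Proceedings of the London Mathematical Society (3) 67 (1993), 225–242.
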